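# Prediction Risk and Cross-Validation in High-Dimensional Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ridge regression fitted to one trajectory of a stationary time series when the number of predictors is proportional to its length. Existing exact risk formulas treat the predictors as exogenous, which excludes autoregression. We determine the risk for a class of linear and nonlinear series that permits feedback, misspecification and any number of responses up to the order of the sample size. The error on a new trajectory, the error of the next forecast and the limit of cross-validation are three different integrals of two scalar functions, which solve explicit equations in the spectral density. For least squares in a correctly specified vector autoregression with independent Gaussian innovations, we obtain closed forms showing that leave-one-out cross-validation is consistent for neither risk. We also give a spectral version of generalised cross-validation that estimates both risks from a single fit, without knowledge of the dependence structure.

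*Keywords:* Block Deletion; Cross-Validation; Random Matrices; Ridge Regression; Same-Realisation Prediction; Vector Autoregression.

## 1 Introduction

Forecasts are often built from nearly as many predictors as time points. A macroeconomic panel may record a few hundred series over a few hundred months, and the readout of a recurrent network may be trained on thousands of internal states. One would like to know how large the prediction error is, and whether it can be estimated from the series used for fitting.

Suppose that we observe $(X_t,Y_t)\in\mathbb R^p\times\mathbb R^q$ for $t=1,\dots,n$. The leading example is the vector autoregression (VAR)

$$
X_{t+1}=A_0X_t+\varepsilon_{t+1},\qquad Y_t=X_{t+1}. \tag{1.1}
$$

For a set $\mathcal I$ of times, the ridge estimator is

$$
\hat B_{\mathcal I}=\arg\min_{B\in\mathbb R^{q\times p}}\ \frac1n\sum_{t\in\mathcal I}|Y_t-BX_t|^2+\lambda\|B\|_F^2,
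\qquad \hat B=\hat B_{\{1,\dots,n\}}. \tag{1.2}
$$

With independent rows and $p$ proportional to $n$, the limiting risk is known and leave-one-out cross-validation estimates it. Leave-one-out is also justified for low-dimensional autoregressions whose errors are martingale differences.

Neither theory covers (1.1) when $p$ is proportional to $n$. Today's response is tomorrow's predictor, so one cannot condition on the design. Removing a row does not make the fit independent of that row. Removing its neighbours as well changes the prediction at first order.

We solve the problem for stationary series with geometrically decaying memory and dimension-free concentration. The answer involves a *shrinkage spectrum* $w$ and a *residual spectrum* $r$. Integrating over frequency, the three limits are

$$
\underbrace{\int r}_{\text{new trajectory}},\qquad
\underbrace{\frac{\int wr}{\exp\int\log w}}_{\text{next forecast}},\qquad
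\underbrace{\frac{\int w^2r}{(\int w)^2}}_{\text{leave-one-out}}. \tag{1.3}
$$

They agree when $w$ is constant, as it is for independent rows. Independence of the innovations in (1.1) does not make them agree. Both $w$ and $r$ can, however, be recovered from the hat matrix and the training residuals, and this yields consistent risk estimators.

### 1.1 Related work

For independent observations, Dobriban and Wager (2018) and Hastie et al. (2022) derive the limiting ridge risk. Patil et al. (2021) establish consistency of leave-one-out and of generalised cross-validation (GCV; Golub et al., 1979).

The closest work is Atanasov et al. (2024). They treat Gaussian designs whose covariance factors into a temporal and a cross-sectional part, with noise independent of the design. They show that GCV fails, correct it when noise and predictors have the same temporal correlation, and analyse test points correlated with the training set. Moniri and Hassani (2024) prove universality for linearly dependent exogenous designs, and Luo et al. (2024) correct GCV for rotationally invariant designs. Our results require neither exogeneity, a factorised covariance nor a linear process.

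For autoregressions, Burman and Nolan (1992) and Bergmeir et al. (2018) justify ordinary cross-validation in low dimension. Burman et al. (1994) introduce $h$-block cross-validation. Ing and Wei (2003) show that prediction on the same and on an independent realisation have the same leading excess error when the order grows slowly. Single-trajectory bounds such as those of Simchowitz et al. (2018) give rates rather than exact limits. Mikusheva and Sølvsten (2025) study the bias that feedback causes with many regressors.

Liu et al. (2015) obtain the limiting spectrum of the sample covariance for linear time series with simultaneously diagonalisable coefficients. Our first fixed-point equation has the form known for independent columns with different covariances (Wagner et al., 2012), with frequencies in place of columns. Our use of quadratic-form concentration follows Bai and Zhou (2008). Cross-validating over frequencies goes back to Hurvich (1985).

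Shi and Shah (2026) delete a neighbouring block to separate a full-sample fit from a local residual, under conditions that make the deletion negligible. Here neighbouring rows have a first-order effect. We compute that effect, and neglect only a distant margin chosen by averaging.

### 1.2 Notation

Write $[n]=\{1,\dots,n\}$, and let $X_V$ be the matrix with columns $X_t$, $t\in V$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. Integrals are against the uniform probability measure on $[-\pi,\pi]$. For an even function $f$, put $f_k=\int f(\omega)\cos k\omega$.

Let $Z_t=(X_t^\top,Y_t^\top)^\top$, with autocovariance $\Gamma(k)=\mathbb E Z_kZ_0^\top$ and co-spectrum

$$
F(\omega)=\sum_{k\in\mathbb Z}\Gamma(k)\cos k\omega .
$$

This matrix is symmetric and positive semidefinite. We denote the predictor blocks by $\Gamma_X,F_X$ and the response–predictor block by $F_{YX}$. All quantities may depend on $n$.

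## 2 Method

### 2.1 Prediction risks and cross-validation

Let $(X',Y')$ be a copy of $(X_0,Y_0)$ independent of the data. The two risks are

$$
\mathrm{Err}_{\rm new}=\frac1q\,\mathbb E\big[|Y'-\hat BX'|^2\,\big|\,\hat B\big],
\qquad
\mathrm{Err}_{\rm next}=\frac1q\,\mathbb E|Y_{n+1}-\hat BX_{n+1}|^2 .
$$

The first applies when the fitted rule is used on another trajectory. The second applies when the observed trajectory is continued. The $h$-block criterion is

$$
\mathrm{CV}_h=\frac1{nq}\sum_{t=1}^n\big|Y_t-\hat B_{[n]\setminus[t-h,t+h]}X_t\big|^2,
$$

and $\mathrm{CV}_0$ is leave-one-out cross-validation.

### 2.2 Spectral generalised cross-validation

Let $R_t=Y_t-\hat BX_t$, and let $G=\{I+X_{[n]}^\top X_{[n]}/(n\lambda)\}^{-1}$ be the identity minus the hat matrix. For $k\ge0$, define

$$
\hat g_{\pm k}=\frac1n\sum_{t=1}^{n-k}G_{t,t+k},\qquad
\hat c_{\pm k}=\frac1{nq}\sum_{t=1}^{n-k}\langle R_t,R_{t+k}\rangle .
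$$

Ordinary GCV is $\hat c_0/\hat g_0^2$, which inflates all residuals by one factor. We use a separate factor at each frequency. With $m=\lceil\log^2n\rceil$ and $L=m^2$, set

$$
\hat w(\omega)=\max\Big\{\frac1n,\sum_{|k|\le L}\hat g_k\cos k\omega\Big\},\qquad
\hat s(\omega)=\sum_{|k|\le L}\hat c_k\cos k\omega .
$$

The estimators are

$$
\widehat{\mathrm{Err}}_{\rm new}=\int\frac{\hat s}{\hat w^2},\qquad
\widehat{\mathrm{Err}}_{\rm next}=\exp\Big(-\int\log\hat w\Big)\int\frac{\hat s}{\hat w}. \tag{2.1}
$$

## 3 Theory

### 3.1 Weak dependence and concentration

**Assumption 3.1.** The series has the form $Z_t=\Phi(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. $\varepsilon_t$, and $\mathbb EZ_t=0$. There are constants $C_0<\infty$ and $\varrho\in(0,1)$, not depending on $n$, such that $1\le p,q\le C_0n$ and the following hold.

(i) For $k\ge0$, $\ \mathbb E|Z_0-\mathbb E(Z_0\mid\varepsilon_0,\dots,\varepsilon_{-k})|^2\le C_0n\varrho^k$.

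(ii) For every finitely supported sequence of vectors $(a_t)$, $\ \mathbb E\exp\sum_t\langle a_t,Z_t\rangle\le\exp(C_0\sum_t|a_t|^2)$.

(iii) For all $s,t$ and every matrix $A$, $\ \mathrm{Var}(X_s^\top AX_t)\le C_0n\|A\|^2$.

Part (i) limits the memory of the series. Part (ii) bounds its spectrum and tails. Part (iii) rules out, for example, a random volatility common to all predictors. No regression model for $Y_t$ is assumed.

**Remark 3.2.** Appendix B verifies the assumption for stable VARs with independent sub-Gaussian innovation coordinates. It also covers contractive nonlinear recursions driven by Gaussian noise, and Lipschitz features of them. Unit roots and long memory are not covered.

### 3.2 The limiting equations

Define the leverage spectrum $\ell$, the shrinkage spectrum $w$ and a matrix $K$ by

$$
\ell(\omega)=\frac1n\operatorname{tr}\{F_X(\omega)K\},\qquad
w=\frac1{1+\ell},\qquad
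K=\Big(\lambda I+\int wF_X\Big)^{-1}. \tag{3.1}
$$

For a fixed coefficient matrix $B$, the average spectrum of the coordinates of $Y_t-BX_t$ is

$$
r_B(\omega)=q^{-1}\operatorname{tr}\{(-B,\,I)F(\omega)(-B,\,I)^\top\}.
$$

Put $B_*=(\int wF_{YX})K$ and $\kappa(\omega,\nu)=n^{-1}\operatorname{tr}\{F_X(\omega)KF_X(\nu)K\}$. The residual spectrum solves the linear equation

$$
r(\omega)=r_{B_*}(\omega)+\int\kappa(\omega,\cdot)\,w^2r . \tag{3.2}
$$

The matrix $B_*$ is a population ridge fit with frequencies reweighted by $w$, and it approximates $\mathbb E\hat B$. The integral in (3.2) is the contribution of estimation variance.

**Lemma 3.3.** Under Assumption 3.1, for $\lambda>0$, equation (3.1) has a unique continuous solution with $\ell\ge0$, and (3.2) has a unique continuous solution. Both are even and bounded uniformly in $n$.

### 3.3 Exact risks and the limit of cross-validation

Let $a_h$ be the trigonometric polynomial of degree at most $h$ that is closest to $1/w$ in $L^2(w)$. In particular, $a_0=1/\int w$.

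**Theorem 3.4.** Suppose Assumption 3.1 holds, and fix $\lambda>0$ and $h\ge0$. For some $c>0$,

$$
\mathbb E\Big|\mathrm{Err}_{\rm new}-\int r\Big|=O(n^{-c}), \tag{3.3}
$$

$$
\mathrm{Err}_{\rm next}=\exp\Big(-\int\log w\Big)\int wr+O(n^{-c}), \tag{3.4}
$$

$$
\mathbb E\Big|\mathrm{CV}_h-\int a_h^2w^2r\Big|=O(n^{-c}). \tag{3.5}
$$

Moreover, $|\int a_h^2w^2r-\int r|\le C\varrho^{h/2}$, with $C$ independent of $n$ and $h$.

All three limits depend on the law of the series only through its co-spectrum. Long blocks make cross-validation approach the new-trajectory risk, which need not equal the forecast risk.

### 3.4 Consistency of the spectral estimators

**Theorem 3.5.** Under the conditions of Theorem 3.4,

$$
\mathbb E\|\hat w-w\|_\infty+\mathbb E\|\hat s-w^2r\|_\infty=O(n^{-c}).
$$

Consequently, the differences

$$
\widehat{\mathrm{Err}}_{\rm new}-\mathrm{Err}_{\rm new},\qquad
\widehat{\mathrm{Err}}_{\rm next}-\mathrm{Err}_{\rm next},\qquad
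\mathrm{GCV}-\mathrm{CV}_0
$$

tend to zero in probability.

## 4 Least squares in a vector autoregression

The formulas extend to least squares, and in the simplest VAR they can be solved in closed form.

**Corollary 4.1.** Consider the stationary solution of (1.1) with $\varepsilon_t\sim N(0,I_p)$ and $\|A_0^k\|\le C_0\varrho^k$. Let $p/n\to\gamma\in(0,1)$.

(i) For $0<\lambda\le1$, the least squares versions of $\mathrm{Err}_{\rm new}$, $\mathrm{Err}_{\rm next}$ and $\mathrm{CV}_h$ are within $C\lambda+o(1)$, in $L^1$, of the ridge limits in Theorem 3.4. The constant $C$ does not depend on $\lambda$.

(ii) Let $A_0=\rho I$ with $0<\rho<1$. Let $\theta$ be the root in $(0,\rho)$ of

$$
(1+\gamma)\theta^2-(\rho+\rho^{-1})\theta+1-\gamma=0,
$$

and put $v=\gamma(1+\theta^2)/(1-\theta^2)$. For least squares, in $L^1$,

$$
\mathrm{CV}_0\to\frac{\theta}{\rho(1-\gamma)^2},\qquad
\mathrm{Err}_{\rm next}\to1+\frac{\gamma}{1-v},
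$$

$$
\mathrm{Err}_{\rm new}\to1+\frac{(\rho-\theta)^2}{1-\rho^2}+\frac{\gamma(1-\theta^2)}{(1-v)(1-\rho^2)} .
$$

For every such $\rho$ and $\gamma$,

$$
\lim\mathrm{CV}_0<\frac1{1-\gamma}<\lim\mathrm{Err}_{\rm next}<\lim\mathrm{Err}_{\rm new}. \tag{4.1}
$$

The value $1/(1-\gamma)$ is the classical risk for independent rows. Persistence therefore raises both risks while lowering the cross-validation estimate. At $\gamma=0.2$ and $\rho=0.9$, the four terms in (4.1) are approximately $1.13$, $1.25$, $1.39$ and $2.53$.

If $\rho\uparrow1$ after $n\to\infty$, the new-trajectory risk diverges. The excess forecast risk tends to $2\gamma/(1-\gamma^2)$, whereas the excess reported by leave-one-out tends to $\gamma^2/(1-\gamma^2)$.

## Appendix A. Proofs of Lemma 3.3 and Theorems 3.4 and 3.5

Constants may depend on $C_0,\varrho,\lambda,h$ and the order of a moment, and $n$ is large. The symbol $\delta$ denotes a deterministic bound $O(n^{-c})$, where $c>0$ may decrease between lines. We write $\xi=O_k(x)$ if the Euclidean or Frobenius norm of $\xi$ has $L^k$ norm at most $Cx$. A quantity is *negligible* if it is $O_k(n^{-a})$ for all $k$ and $a$. Bounds are uniform in times and frequencies.

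Assumption 3.1(ii) gives, for deterministic $D$,

$$
\sup_\omega\|F(\omega)\|\le C,\qquad DZ_t=O_k(\|D\|_F),\qquad
\Pr(\|Z_{[n+1]}\|>C\sqrt n)\ \text{is negligible}. \tag{A.1}
$$

These follow, respectively, from the variance bound on linear forms, Minkowski's inequality over the rows of $D$, and a union bound over nets of the two unit spheres.

All random quantities below have polynomially bounded moments. The exceptional event in (A.1) therefore contributes negligibly, and we use $\|Z_{[n+1]}\|\le C\sqrt n$ in pathwise bounds. Comparing (1.2) with $B=0$ also gives $\hat B_{\mathcal I}=O_k(\sqrt q)$ for $\mathcal I\subset[n+1]$.

### A.1 The limiting equations

*Proof of Lemma 3.3.* Let

$$
\Psi(\ell)(\omega)=\frac1n\operatorname{tr}\Big[F_X(\omega)\Big(\lambda I+\int\frac{F_X}{1+\ell}\Big)^{-1}\Big].
$$

This map sends nonnegative continuous functions to even functions with values in some fixed interval $[0,C_1]$. On continuous functions with that range, use the complete metric $d(\ell,\ell')=\|\log(1+\ell)-\log(1+\ell')\|_\infty$.

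Put $x=\exp d(\ell,\ell')\le1+C_1$. Monotonicity of matrix inversion gives $\Psi(\ell)\le x\Psi(\ell')$, and likewise with $\ell,\ell'$ exchanged. Hence

$$
d(\Psi\ell,\Psi\ell')\le\log\frac{1+xC_1}{1+C_1}\le\frac{C_1(1+C_1)}{1+C_1(1+C_1)}\log x .
$$

Thus $\Psi$ is a contraction.

Next, $\kappa\ge0$, and $\int wF_X\preceq K^{-1}$ gives

$$
w(\omega)\int\kappa(\omega,\cdot)\,w\le w(\omega)\ell(\omega)\le\frac{C_1}{1+C_1}.
$$

So the right side of (3.2) is a contraction in the norm $\|wr\|_\infty$. Finally, $r_{B_*}$ is bounded because $\|B_*\|\le C$ and $B_*$ has $q$ rows. ∎

These contractions also show that a function solving either equation up to a uniform error $\eta$ is within $C\eta$ of the solution.

### A.2 Block deletion

Replace $Z_t$ by $\mathbb E(Z_t\mid\varepsilon_t,\dots,\varepsilon_{t-m})$. By Assumption 3.1(i)–(ii) and interpolation of moments, the change is negligible. So is the change in each fit, residual and entry of $G$, since the matrices inverted are bounded below.

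For $k>0$, Assumption 3.1(i) gives $\|\Gamma(k)\|\le C(n\varrho^{k-1})^{1/2}$. The change in $F$ is therefore uniformly negligible, and by Section A.1 so are the changes in $w$ and $r$. Both (A.1) and Assumption 3.1(iii) persist with larger constants. We may thus assume that collections of observations more than $m$ apart are independent, and that $\Gamma(k)=0$ for $|k|>m$.

Put $Q_{\mathcal I}=(\lambda I+X_{\mathcal I}X_{\mathcal I}^\top/n)^{-1}$. Let $N$ be $[n]$ or $[n+1]$, and define $G$ and $R$ from the fit on $N$. For a partition $N=V\cup O$, set

$$
S=I+X_V^\top Q_OX_V/n,\qquad U_V=Y_V-\hat B_OX_V .
$$

Then $I\preceq S\preceq\Lambda I$ for a constant $\Lambda\ge1+C_1$, and

$$
Q_NX_V=Q_OX_VS^{-1},\quad G_{VV}=S^{-1},\quad
\hat B_N-\hat B_O=R_VX_V^\top Q_O/n,\quad R_VS=U_V. \tag{A.2}
$$

The first identity follows on multiplying by $Q_N^{-1}$, and the second from $G=I-X_N^\top Q_NX_N/n$. The third is the difference of the two normal equations. Multiplying it by $X_V$ gives the fourth.

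For $t\in N$ and $j\ge0$, define

$$
W_j=\{s\in N:|s-t|\le jm\},\quad W=W_j,\quad V=W_{j+1},\quad M=V\setminus W,\quad O=N\setminus V .
$$

The window $Z_W$ is independent of $Z_O$, and the margin $M$ has at most $2m$ elements.

**Lemma A.1 (Residual moments).** For every $t\in N$ and every $k$, $R_t=O_k(\sqrt{qm})$. Consequently, $\hat B_N-\hat B_O=O_k(\sqrt q\,\delta)$ whenever $|V|\le n^{1/10}$.

*Proof.* By independence and (A.1), $U_s=O_k(\sqrt q)$ for $s\in W$. The $W$-columns of $R_VS=U_V$ give

$$
\|R_W\|_F\le\|U_W\|_F+\Lambda\|R_M\|_F .
$$

Write $x_j=\|R_{W_j}\|_F^2$, and let $y_j$ be the corresponding $\|U_W\|_F^2$. Then $x_j\le2y_j+2\Lambda^2(x_{j+1}-x_j)$. Therefore

$$
x_j\le2y_j+\beta x_{j+1},\qquad \beta=\frac{2\Lambda^2}{1+2\Lambda^2}<1 .
$$

The sequence $x_j$ is eventually constant, so $|R_t|^2=x_0\le2\sum_j\beta^jy_j$. Since $y_j=O_k\{q(2jm+1)\}$, the first claim follows. The second follows from the third identity in (A.2). ∎

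Put $\tilde K=\mathbb EQ_{[n]}$, $\tilde\ell=n^{-1}\operatorname{tr}(F_X\tilde K)$ and $\tilde w=1/(1+\tilde\ell)$.

**Lemma A.2 (Quadratic forms).** If $|V|\le n^{1/10}$, $s,s'\in W$ and $A$ is deterministic with $\|A\|\le C$, then

$$
n^{-1}X_s^\top AQ_OX_{s'}=n^{-1}\operatorname{tr}\{A\tilde K\,\Gamma_X(s'-s)\}+O_2(m/\sqrt n).
$$

*Proof.* Condition on $Z_O$. Assumption 3.1(iii) gives the statement with $Q_O$ in place of $\tilde K$.

Adding or deleting one column changes $Q$ by a rank-one matrix of norm at most $1/\lambda$. For bounded $A'$, it follows that $|\operatorname{tr}A'(Q_O-Q_{[n]})|\le C|V|$. Each innovation affects at most $m+1$ columns, so the Efron–Stein inequality gives $\mathrm{Var}(\operatorname{tr}A'Q_{[n]})\le Cnm^2$. ∎

Let $J=\lceil n^{1/20}\rceil$, and call $t$ *interior* if $2Jm<t\le n-2Jm$. We need two configurations:

- $N=[n]$, $t$ is interior, and $\mathbb T=\mathbb Z$;
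- $N=[n+1]$, $t=n+1$, and $\mathbb T=\{s\in\mathbb Z:s\le t\}$.

Let $\tilde T$ be the Toeplitz operator indexed by $\mathbb T$ with entries $(1+\tilde\ell)_{s-s'}$, and let $\tilde G=\tilde T^{-1}$. When $\mathbb T=\mathbb Z$, we have $\tilde G_{ss'}=\tilde w_{s-s'}$.

**Lemma A.3 (Localisation).** In either configuration there is a deterministic $j\in[J,2J)$ such that, for all $s\in N$ with $|s-t|\le L$,

$$
G_{Vs}=\binom{\tilde G_{Ws}}{0}+O_2(\delta),\qquad
R_s=U_W\tilde G_{Ws}+O_2(\sqrt q\,\delta). \tag{A.3}
$$

The part of the column $\tilde G_{\cdot s}$ outside $W$ has negligible norm.

*Proof.* The margins for different $j$ are disjoint, and each column of $G$ has norm at most one. Hence some $j\in[J,2J)$ satisfies

$$
\sum_{s:|s-t|\le L}\mathbb E|G_{Ms}|^2\le(2L+1)/J. \tag{A.4}
$$

Fix this $j$. Let $\mathbf 1_s$ be the coordinate vector, and put $g=S_{WW}^{-1}\mathbf 1_s$ and $y=S_{MW}g$. Then

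$$
S\binom g0=\binom{\mathbf 1_s}{y}.
$$

Multiplying on the left by $G_{VV}$ and by $R_V$ gives

$$
\binom g0=G_{Vs}+G_{VM}y,\qquad U_Wg=R_s+R_My. \tag{A.5}
$$

The $M$-rows of the first equation give $y=-G_{MM}^{-1}G_{Ms}$, so $|y|\le\Lambda|G_{Ms}|$. By (A.4) and $|G_{Ms}|\le1$, we have $y=O_4(\delta)$. Lemma A.1 gives $R_M=O_4(\sqrt q\,m)$. Thus $R_My=O_2(\sqrt q\,\delta)$.

By Lemma A.2, $S_{WW}-\tilde T_{WW}=O_2(|W|m/\sqrt n)=O_2(n^{-2/5})$. Both matrices dominate $I$. Therefore $g-\tilde T_{WW}^{-1}\mathbf 1_s$ is bounded by $2$ and is $O_2(n^{-2/5})$, hence $O_4(n^{-1/5})$. Since $U_W=O_4(\sqrt{q|W|})$ and $|W|\le n^{1/10}$, their product is $O_2(\sqrt q\,\delta)$.

Finally, $\tilde T$ and $\tilde T_{WW}$ lie between $I$ and $\Lambda I$ and have bandwidth $m$. Expand each inverse as $T^{-1}=\Lambda^{-1}\sum_{i\ge0}(I-T/\Lambda)^i$. Applied to $\mathbf 1_s$, the first $J/2$ terms of the two series agree and are supported in $W$. The remainders are negligible. Substitution in (A.5) proves the lemma. ∎

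From now on, $W,M,V,O$ are the sets selected for $t$ in Lemma A.3. For deterministic $a,a'\in\mathbb R^W$, write $\check a(\omega)=\sum_sa_se^{is\omega}$. Independence gives

$$
\mathbb E\big(\langle U_Wa,U_Wa'\rangle\mid Z_O\big)=q\int r_{\hat B_O}\,\check a\,\overline{\check a'} . \tag{A.6}
$$

In particular, $U_Wa=O_2(\sqrt q\,|a|)$. Lemma A.1 also gives

$$
\|r_{\hat B_O}-r_{\hat B}\|_\infty=O_k(\delta). \tag{A.7}
$$

### A.3 The leverage spectrum

**Lemma A.4.** We have $\|\tilde\ell-\ell\|_\infty\le\delta$ and $n^{-1}|\operatorname{tr}A(\tilde K-K)|\le\delta\|A\|$. Lemma A.3 remains true with $\tilde G$ replaced by the inverse Toeplitz operator $\bar G$ built from $1+\ell$.

*Proof.* Let $Q=Q_{[n]}$ and $\|A\|\le C$. The definition of $Q$ gives

$$
\frac\lambda n\operatorname{tr}AQ=\frac1n\operatorname{tr}A-\frac1n\sum_{t=1}^n\frac{X_t^\top AQX_t}{n}.
$$

For interior $t$, (A.2) writes the summand as $(X_t^\top AQ_OX_V/n)\,G_{Vt}$, where the row vector has bounded norm. By Lemmas A.2 and A.3, its expectation is

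$$
\sum_k\tilde w_k\,\frac1n\operatorname{tr}\{A\tilde K\Gamma_X(k)\}+O(\delta)
=\frac1n\operatorname{tr}\Big(A\tilde K\int\tilde wF_X\Big)+O(\delta).
$$

The remaining times contribute $O(Jm/n)$. With $K'=(\lambda I+\int\tilde wF_X)^{-1}$, we obtain

$$
n^{-1}\operatorname{tr}(A\tilde KK'^{-1})=n^{-1}\operatorname{tr}A+O(\delta).
$$

Replacing $A$ by $K'A$ gives $n^{-1}\operatorname{tr}A(\tilde K-K')=O(\delta)$. The choice $A=F_X(\omega)$ shows that $\tilde\ell=\Psi(\tilde\ell)+O(\delta)$. Section A.1 now gives $\|\tilde\ell-\ell\|_\infty\le\delta$, and hence $\|K'-K\|\le\delta$.

The last claim follows from $\|\tilde G-\bar G\|\le\|\tilde\ell-\ell\|_\infty$ and (A.6). The tail bound for $\bar G$ follows from the same series expansion as for $\tilde G$. ∎

### A.4 The residual spectrum

We derive (3.2) with a random weight inserted in every expectation. This will give concentration as well as the mean.

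Call a random variable $\chi$ *admissible* if $|\chi|\le1$ and, for each interior $t$, there is a function $\chi_O$ of $Z_O$ with $|\chi_O|\le1$ and $\mathbb E|\chi-\chi_O|\le\delta$. Put $r^\chi=\mathbb E(\chi r_{\hat B})$.

**Lemma A.5.** If $\chi$ is admissible, then $\|r^\chi-(\mathbb E\chi)r\|_\infty\le\delta$. For interior $t$ and $|s-t|\le L$,

$$
q^{-1}\mathbb E\{\chi\langle R_s,R_t\rangle\}=(w^2r^\chi)_{s-t}+O(\delta). \tag{A.8}
$$

*Proof.* By Lemma A.1 and Hölder's inequality, we may replace $\chi$ by $\chi_O$ on the left of (A.8). Apply (A.3), (A.6) and (A.7), noting that the column $\bar G_{\cdot s}$ has Fourier transform $w(\omega)e^{is\omega}$. This proves (A.8).

Let $\Delta=\hat B-B_*$. We test the normal equation against a $q\times p$ matrix $H$ of one of two kinds:

- $H$ is deterministic, with $\|H\|_F\le C\sqrt q$;
- $H=\Delta A$, where $A$ is deterministic and $\|A\|\le C$.

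Let $H_O$ be the same matrix with $\hat B_O$ in place of $\hat B$. The normal equation gives

$$
\lambda\langle\hat B,H\rangle=\frac1n\sum_{t=1}^n\langle R_t,HX_t\rangle. \tag{A.9}
$$

The non-interior times contribute $O_1(qJm^{3/2}/\sqrt n)$, by Lemma A.1 and $|X_t|\le C\sqrt n$.

For interior $t$, independence gives $H_OX_t=O_k(\sqrt q)$. Use (A.3), condition on $Z_O$, and then restore the full fit by Lemma A.1. The result is

$$
\mathbb E\{\chi\langle R_t,H_OX_t\rangle\}
=\mathbb E\Big\{\chi\Big\langle\int wF_{YX}-\hat B\int wF_X,\ H\Big\rangle\Big\}+O(q\delta).
$$

Since $\lambda\hat B+\hat B\int wF_X-\int wF_{YX}=\Delta K^{-1}$, equation (A.9) becomes

$$
\mathbb E\{\chi\langle\Delta K^{-1},H\rangle\}
=\frac1n\sum_{t\ \rm interior}\mathbb E\{\chi\langle R_t,(H-H_O)X_t\rangle\}+O(q\delta). \tag{A.10}
$$

For deterministic $H$ the sum vanishes. Hence

$$
\|\mathbb E(\chi\Delta)\|_F\le\sqrt q\,\delta. \tag{A.11}
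$$

For $H=\Delta A$, (A.2) gives

$$
(H-H_O)X_t=\sum_{s\in V}R_s\,\frac{X_s^\top Q_OAX_t}{n}.
$$

If $s\in M$, then $X_t$ is independent of $(X_s,Z_O)$, so the scalar factor is $O_2(n^{-1/2})$. If $s\in W$, Lemma A.2 shows that it equals

$$
n^{-1}\operatorname{tr}\{\tilde KA\Gamma_X(t-s)\}+O_2(m/\sqrt n).
$$

By Lemma A.1, these errors contribute $O(q|V|m^2/\sqrt n)$ to (A.10). The trace vanishes for $|s-t|>m$. In the remaining $2m+1$ terms, Lemma A.4 replaces $\tilde K$ by $K$. Applying (A.8), we find

$$
q^{-1}\mathbb E\{\chi\langle\Delta K^{-1},\Delta A\rangle\}
=\int\frac1n\operatorname{tr}(KAF_X)\,w^2r^\chi+O(\delta).
$$

Taking $A=F_X(\omega)K$ gives

$$
q^{-1}\mathbb E\big[\chi\operatorname{tr}\{\Delta F_X(\omega)\Delta^\top\}\big]
=\int\kappa(\omega,\cdot)\,w^2r^\chi+O(\delta). \tag{A.12}
$$

Now expand

$$
r_{\hat B}=r_{B_*}+2q^{-1}\langle\Delta,B_*F_X-F_{YX}\rangle+q^{-1}\operatorname{tr}(\Delta F_X\Delta^\top).
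$$

Here $\|B_*F_X-F_{YX}\|_F\le C\sqrt q$. By (A.11) and (A.12),

$$
r^\chi(\omega)=(\mathbb E\chi)\,r_{B_*}(\omega)+\int\kappa(\omega,\cdot)\,w^2r^\chi+O(\delta).
$$

The contraction in Section A.1 completes the proof. ∎

### A.5 Proofs of the theorems

*New-trajectory risk.* Put $\xi=\mathrm{Err}_{\rm new}-\int r=\int(r_{\hat B}-r)$ and $\chi=\max\{-1,\min(1,\xi)\}$. By (A.7), $\chi$ is admissible. Lemma A.5 gives

$$
\mathbb E\min(\xi^2,|\xi|)=\mathbb E(\chi\xi)=O(\delta),
$$

which proves (3.3).

*Residual autocovariances.* Define $R^O_s=Y_s-\hat B_OX_s$ for $s\in O$ and $R_s^O=0$ for $s\in V$. By (A.2), $\|R-R^O\|_F\le C\|R_V\|_F$. Both $\|R\|_F$ and $\|R^O\|_F$ are at most $\|Y_{[n]}\|_F$. Lemma A.1 therefore shows that computing $\hat c_k$ from $R^O$ changes it by $O_1(\delta)$.

The clipped version of $\xi=\hat c_k-(w^2r)_k$ is thus admissible. Average (A.8) over interior $t$, and bound the other times by Lemma A.1. The preceding argument then gives the first statement in

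$$
\hat c_k=(w^2r)_k+O_1(\delta),\qquad \hat g_k=w_k+O_1(\delta),\qquad |k|\le L. \tag{A.13}
$$

The second follows directly from Lemmas A.3 and A.4.

*Cross-validation.* Let $D=[t-h,t+h]\cap[n]$. By (A.2), the validation residual at $t$ is $R_DG_{DD}^{-1}\mathbf 1_t$, and $\|G_{DD}^{-1}\|\le\Lambda$. For interior $t$,

$$
G_{DD}=(w_{j-k})_{|j|,|k|\le h}+O_2(\delta).
$$

The coefficients $\alpha_k$ of $a_h$ solve the projection equations $\sum_{|k|\le h}w_{j-k}\alpha_k=1_{\{j=0\}}$ for $|j|\le h$. The validation residual is consequently $\sum_k\alpha_kR_{t+k}+O_2(\sqrt q\,\delta)$. Averaging its square, with Lemma A.1 at the remaining times, gives

$$
\mathrm{CV}_h=\sum_{j,k}\alpha_j\alpha_k\hat c_{j-k}+O_1(\delta).
$$

Now (A.13) proves (3.5).

For the last claim of Theorem 3.4, return to the original series. For $k>0$, the vector $\mathbb E(X_k\mid\varepsilon_1,\dots,\varepsilon_k)$ is centred and independent of $X_0$. Assumption 3.1(i) and Cauchy–Schwarz give

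$$
|\ell_k|=n^{-1}|\mathbb EX_0^\top KX_k|\le C\varrho^{k/2}.
$$

Since $a_h$ is the best approximation to $1+\ell$ in $L^2(w)$, we obtain $\|a_hw-1\|_{L^2}\le C\varrho^{h/2}$, with $C$ free of $h$. Boundedness of $r$ gives the claim.

*Forecast risk.* Take $N=[n+1]$ and $t=n+1$. By (A.2) and Lemmas A.3 and A.4,

$$
Y_{n+1}-\hat BX_{n+1}=\frac{R_t}{G_{tt}}=\frac{U_W\bar G_{Wt}}{\bar G_{tt}}+O_2(\sqrt q\,\delta).
$$

Let $\varphi(\omega)=\sum_{k\le0}(\bar G_{t+k,t}/\bar G_{tt})e^{ik\omega}$. Equations (A.6) and (A.7), together with Lemma A.5 for $\chi=1$, give

$$
\mathrm{Err}_{\rm next}=\int|\varphi|^2r+O(\delta).
$$

By the definition of $\bar G$, $\varphi$ minimises $\int|\varphi|^2(1+\ell)$ among one-sided filters with leading coefficient one. It is therefore the innovation filter of a scalar stationary process with spectrum $1+\ell$. The Szegő–Kolmogorov theorem states that the innovations of such a process are white noise with variance $\exp\int\log(1+\ell)$ (Brockwell and Davis, 1991, §§5.7–5.8). Thus $|\varphi|^2=w\exp(-\int\log w)$, which proves (3.4).

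*Spectral estimators.* After the reduction in Section A.2, $\ell$ and $r$ are trigonometric polynomials of degree at most $m$. Truncate

$$
w=\Lambda^{-1}\sum_{i\ge0}\{1-(1+\ell)/\Lambda\}^i
$$

at $i\le m/3$. This shows that $w$ and $w^2r$ differ negligibly, uniformly in $\omega$, from polynomials of degree at most $L$. Their Fourier sums of order $L$ therefore have negligible error.

Summing (A.13) over $|k|\le L$ proves the uniform bounds in Theorem 3.5. Its remaining claims follow from Theorem 3.4 and $w\ge1/\Lambda$. ∎

## Appendix B. Examples for Assumption 3.1

**Lipschitz functions of Gaussian innovations.** Let $\varepsilon_t$ be standard Gaussian of dimension $O(n)$. Suppose that $\Phi$ is centred and $C\varrho^k$-Lipschitz in its argument at lag $k$.

Resampling all innovations beyond lag $k$ changes $Z_0$ by $O_2(\sqrt n\varrho^k)$, which gives (i). By Young's inequality, the map from the innovations to any finite array $(Z_t)$ is $C$-Lipschitz in Euclidean norm. Gaussian concentration then gives (ii). The gradient of $X_s^\top AX_t$ has norm at most $C\|A\|(|X_s|+|X_t|)$, so the Gaussian Poincaré inequality gives (iii).

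This class contains stationary recursions $X_{t+1}=\psi(X_t,\varepsilon_{t+1})$ in which $\psi$ is $\varrho$-Lipschitz in the state and $C$-Lipschitz in the noise. Predictors and responses may be any centred $C$-Lipschitz functions of a fixed number of consecutive states.

**Linear processes.** Let $Z_t=\sum_{k\ge0}D_k\varepsilon_{t-k}$ with $\|D_k\|\le C\varrho^k$. Suppose that the $O(n)$ coordinates of $\varepsilon_t$ are independent, centred and uniformly sub-Gaussian.

Part (i) is immediate, and (ii) follows from independence and Young's inequality. For (iii), $X_s^\top AX_t$ is a quadratic form in independent variables. Its matrix has rank at most $p$ and norm at most $C\|A\|$, so its variance is at most $Cp\|A\|^2$. After shifting the innovation index, this covers (1.1) whenever $\|A_0^k\|\le C\varrho^k$.

## Appendix C. Proof of Corollary 4.1

**Part (i).** Let $\mathcal I\subset[n]$ omit at most $2h+1$ times. For a unit vector $u$, each $u^\top X_t$ is conditionally Gaussian with variance one given the past. The joint density of these variables is at most $(2\pi)^{-|\mathcal I|/2}$, so

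$$
\Pr(|u^\top X_{\mathcal I}|\le2x\sqrt n)\le(Cx)^{|\mathcal I|}.
$$

Choose $\eta>0$ with $(1+\eta)\gamma<1$. A net of the unit sphere with mesh $x^{1+\eta}$ gives

$$
\Pr\{\sigma_{\min}(X_{\mathcal I})\le x\sqrt n\}
\le(Cx)^{|\mathcal I|}(3x^{-1-\eta})^p+\Pr(\|X_{\mathcal I}\|>x^{-\eta}\sqrt n)\le x^{cn}
$$

for all $x$ below a fixed constant and all large $n$. The last step uses the sub-Gaussian tail of $\|X_{\mathcal I}\|$.

Thus $\hat\Sigma=X_{\mathcal I}X_{\mathcal I}^\top/n$ has an inverse whose norm has bounded moments of every fixed order. The least squares and ridge coefficients differ by

$$
\lambda\,(Y_{\mathcal I}X_{\mathcal I}^\top/n)\,\hat\Sigma^{-1}(\hat\Sigma+\lambda I)^{-1},
$$

whose operator norm is $O_k(\lambda)$ with a constant free of $\lambda$. Since $q=p$ and $X_t=O_k(\sqrt p)$, each criterion changes by $O(\lambda)$ in $L^1$. Apply Theorem 3.4.

**Part (ii).** Write $z=e^{i\omega}$ and $f=|z-\rho|^{-2}$. Both diagonal blocks of $F$ equal $fI$, and $F_{YX}=f\cos\omega\,I$. In the limit $p/n\to\gamma$, equation (3.1) gives $K=(b/\gamma)I$ and $\ell=bf$, where

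$$
\gamma=\lambda b+\int\frac{bf}{1+bf}.
$$

Because $\gamma<1$, $b$ has a finite positive limit as $\lambda\downarrow0$. Equation (3.2) remains a uniform contraction. By part (i), we may therefore evaluate the formulas at $\lambda=0$.

Factor $|z-\rho|^2+b=\sigma^2|z-\theta|^2$ with $0<\theta<\rho$. Then $\sigma^2=\rho/\theta=\exp(-\int\log w)$. Put $u=1-w$. Since $\int u=\gamma$,

$$
u=\frac{\gamma(1-\theta^2)}{|z-\theta|^2},\qquad
\frac b{\sigma^2}=\gamma(1-\theta^2)=(1-\theta\rho)(1-\theta/\rho). \tag{C.1}
$$

The last equality is the stated quadratic equation. Parseval's identity gives $\int u^2=\gamma v$, so $\gamma<v<1$.

We now have $B_*=\theta I$, $wr_{B_*}=\sigma^{-2}$ and $\kappa(\omega,\nu)=\ell(\omega)\ell(\nu)/\gamma$. Hence (3.2) gives $wr=\sigma^{-2}+\mu u$, where

$$
\mu=\gamma^{-1}\int u\,(\sigma^{-2}+\mu u)=\sigma^{-2}+\mu v .
$$

Thus $\mu=\sigma^{-2}/(1-v)$, and

$$
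\int w^2r=\sigma^{-2},\qquad
\sigma^2\int wr=1+\frac\gamma{1-v},\qquad
\int r=\frac{1-2\theta\rho+\theta^2+\mu b}{1-\rho^2}.
$$

Together with $\int w=1-\gamma$, these are the three limits claimed.

Finally, (C.1) and $\theta<\rho$ give $\theta/\rho<1-\gamma$, which is the first inequality in (4.1). The second follows from $v>\gamma$, and the third from $1-\theta^2>1-\rho^2$. ∎

## References

Atanasov, A., Zavatone-Veth, J. A. and Pehlevan, C. (2024). Risk and cross validation in ridge regression with correlated samples. arXiv:2408.04607.

Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. *Statistica Sinica* 18.

Bergmeir, C., Hyndman, R. J. and Koo, B. (2018). A note on the validity of cross-validation for evaluating autoregressive time series prediction. *Computational Statistics & Data Analysis* 120.

Brockwell, P. J. and Davis, R. A. (1991). *Time Series: Theory and Methods*, 2nd ed. Springer.

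Burman, P., Chow, E. and Nolan, D. (1994). A cross-validatory method for dependent data. *Biometrika* 81.

Burman, P. and Nolan, D. (1992). Data-dependent estimation of prediction functions. *Journal of Time Series Analysis* 13.

Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. *Annals of Statistics* 46.

Golub, G. H., Heath, M. and Wahba, G. (1979). Generalized cross-validation as a method for choosing a good ridge parameter. *Technometrics* 21.

Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R. J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. *Annals of Statistics* 50.

Hurvich, C. M. (1985). Data-driven choice of a spectrum estimate: extending the applicability of cross-validation methods. *Journal of the American Statistical Association* 80.

Ing, C.-K. and Wei, C.-Z. (2003). On same-realization prediction in an infinite-order autoregressive process. *Journal of Multivariate Analysis* 85.

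Liu, H., Aue, A. and Paul, D. (2015). On the Marčenko–Pastur law for linear time series. *Annals of Statistics* 43.

Luo, K., Li, Y. and Sur, P. (2024). ROTI-GCV: generalized cross-validation for right-rotationally invariant data. arXiv preprint.

Mikusheva, A. and Sølvsten, M. (2025). Linear regression with weak exogeneity. *Quantitative Economics* 16.

Moniri, B. and Hassani, H. (2024). Asymptotics of linear regression with linearly dependent data. arXiv preprint.

Patil, P., Wei, Y., Rinaldo, A. and Tibshirani, R. J. (2021). Uniform consistency of cross-validation estimators for high-dimensional ridge regression. *AISTATS*.

Shi, J. and Shah, R. D. (2026). Conditional independence testing in time series. arXiv:2609.20772.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *COLT*.

Wagner, S., Couillet, R., Debbah, M. and Slock, D. T. M. (2012). Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback. *IEEE Transactions on Information Theory* 58.
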